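\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{[\![#1]\!]}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{exmp*}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic and saturable Schr\"odinger equations with bounded data]
{Local Means, Bounded Data and the Global Cauchy Problem for Logarithmic
and Saturable Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

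\begin{abstract}
We study nonlinear Schr\"odinger equations on $\RR^d$, $d\le 3$, with bounded
initial data. No decay, periodicity or smallness is assumed. For a class of
nonlinearities defined by two pointwise inequalities we prove uniqueness and a
global a priori bound.

Two models are treated in detail. The logarithmic Schr\"odinger equation of
either sign has a unique global solution for every datum with two bounded
derivatives. Equations with a saturable nonlinearity are globally well posed in
the space of smooth functions with bounded derivatives. In particular, their
smooth quasi-periodic solutions exist for all times, for any number of
frequencies and without arithmetic conditions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
i\partial_t u+\Delta u=F(u),\qquad u(0)=u_0,
\end{equation}
on $\RR^d$ for waves which fill the whole space. The datum $u_0$ is bounded,
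together with some of its derivatives, and nothing is assumed about its
behaviour at infinity. A finite sum of plane waves with incommensurate wave
vectors is a typical case. Mass and energy are then infinite. Since the speed of
propagation is infinite as well, the problem cannot be reduced to bounded
regions. One asks whether the solution nevertheless exists for all times.

We answer this question in dimensions $d\le3$ for the following two models.

\begin{exmp*}{\bf (LOG)}
Here $F(z)=f(|z|^2)z$ and $F(0)=0$, where $f\in C^1(]0,\infty[,\RR)$ satisfies
\[
\sup_{\rho>0}|\rho f'(\rho)|<\infty .
\]
The choice $f(\rho)=\lambda\log\rho$, $\lambda\in\RR$, gives the logarithmic
Schr\"odinger equation of Bia{\l}ynicki-Birula and Mycielski \cite{BM}.
\end{exmp*}

\begin{exmp*}{\bf (SAT)}
Here $F\colon\CC\to\CC$ is smooth in the real sense, $F(0)=0$, and $DF$ and
$D^2F$ are bounded. This covers the saturable nonlinearities of optics and
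plasma physics, such as
\[
\lambda\frac{|z|^2z}{1+|z|^2},\qquad
\lambda\Big(1-\frac1{\sqrt{1+|z|^2}}\Big)z,\qquad
\lambda\big(1-e^{-|z|^2}\big)z,\qquad\lambda\in\RR .
\]
\end{exmp*}

Both models have the properties listed below. The class of solutions is
specified in Definition \ref{solution}. Its members are uniformly locally square
integrable.

\begin{itemize}
\item[(P1)] For $u_0\in W^{2,\infty}$ the norm of a solution grows at most
exponentially in time (Theorem \ref{apriori}).
\item[(P2)] Solutions are unique, and they depend H\"older continuously on data
bounded in $W^{2,\infty}$ (Theorem \ref{unique}).
\item[(P3)] Almost periodic data give spatially almost periodic solutions
(Corollary \ref{ap}).
\end{itemize}

Our main results are the two existence statements which build on these facts.
We write $C_b^\infty$ for the space of smooth functions which are bounded
together with all their derivatives.

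\begin{itemize}
\item[(P4)] For (SAT), every $u_0\in C_b^\infty$ gives a global solution in
$C_b^\infty$ (Theorem \ref{sat}). Smooth quasi-periodic data stay smooth and
quasi-periodic (Corollary \ref{qp}).
\item[(P5)] For (LOG), every $u_0\in W^{2,\infty}$ gives a global solution
(Theorem \ref{log}).
\end{itemize}

Let us compare this with earlier work. For analytic nonlinearities, local
solutions without decay can be constructed in modulation spaces \cite{BO} and in
algebras of almost periodic functions \cite{Oh1}. Some regularity of the datum
is indispensable, because already the free evolution can focus a bounded
function into an unbounded one \cite{BS}.

Global results for data of this kind have mostly been obtained on the line.
Boutet de Monvel and Egorova \cite{BE} used the integrability of the cubic
equation to treat a class of almost periodic data. Oh \cite{Oh2} treated a class
of limit periodic data for defocusing powers, Klaus and Kunstmann \cite{KK} sums
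of periodic and decaying data, and Bourgain \cite{Bo} data drawn from the Gibbs
measure. General bounded data were studied by Dodson, Soffer and Spencer
\cite{DSS}, whose global bounds concern the lattice equation and a continuum
equation with regularized nonlinearity.

In higher dimensions there is a global theory for finite energy perturbations of
a constant background, see \cite{Zh,Ge}. For the logarithmic equation, decaying
data were treated by Cazenave and Haraux \cite{CH} and by Carles and Gallagher
\cite{CG}, and a constant background by Carles and Ferriere \cite{CF}. In all
these cases a finite conserved energy is available. To our knowledge, global
well-posedness for arbitrary bounded smooth data on $\RR^2$ or $\RR^3$ was not
known for any equation \eqref{nls} with a genuinely nonlinear $F$.

Our results do not cover power nonlinearities. In particular, we do not settle
the problem for the cubic equation in the plane. We make no claim for $d\ge4$,
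and for (LOG) we do not claim that the solution stays pointwise bounded.

\smallskip

We close the introduction with an outline of the method. All quantities are
measured per unit volume. A wave of frequency $K$ travels a distance of order
$K$ in unit time, so we average it over balls of radius $K$. Decompositions of
space which depend on the frequency in this way were used by Marzuola, Metcalfe
and Tataru \cite{MMT}, and local mass estimates for the difference of two
solutions by Bourgain \cite{Bo}.

The inequality of Cazenave and Haraux \cite{CH} controls the mean square of such
a difference over a ball of radius $R$, up to the flux through the boundary. We
apply it to a solution and its own translate in time. One time derivative is
worth two space derivatives, a device due to Kato \cite{Ka} and, in fractional
form, to Pecher \cite{Pe}. As a result, the error caused by the flux is not much
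larger than $R^{-2}$. Passing from the mean over a large ball back to a fixed
ball costs a factor $R^{d/2}$. For $d\le3$ a net gain remains. We exploit it by
letting $R$ depend on the norm which is to be estimated, as is done for infinite
systems of particles \cite{FD}.

\section{The setting: local means and admissible nonlinearities}\label{setting}

In this section we introduce our norms and the class of equations to which the
general results apply.

We work on $\RR^3$ throughout. A function on $\RR$ or $\RR^2$ is regarded as a
function on $\RR^3$ which is constant in the remaining variables. By uniqueness
and translation invariance the solution inherits this property. Thus the lower
dimensions are included.

The letters $K,L,N,R$ denote numbers in $\{1,2,4,\dots\}$. Fix a radial
$\varphi\in C_c^\infty(\RR^3)$ which equals one for $|\xi|\le1$ and vanishes for
$|\xi|\ge2$. We use the Fourier multipliers
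\[
P_{\le K}=\varphi(D/K),\quad P_{>K}=1-P_{\le K},\quad P_1=P_{\le1},\quad
P_K=P_{\le K}-P_{\le K/2}\quad(K\ge2).
\]

\begin{definition}
For functions $f$ on $\RR^3$ and $g$ on $I\times\RR^3$, where $I$ is an
interval, the {\em local means} are
\[
[f]_{R,p}=R^{-3/p}\sup_{y\in\RR^3}\|f\|_{L^p(B(y,R))},\qquad
\st{g}_{R,p}=R^{-3/p}\sup_{y\in\RR^3}\|g\|_{L^p(I\times B(y,R))}.
\]
The index $p$ is omitted if $p=2$. For a tempered distribution $f$ we put
\[
\|f\|_s=\sup_K K^s\,[P_Kf]_K .
\]
\end{definition}

The local means are translation invariant norms. Hence convolution in $x$ with
an integrable kernel is bounded for them. In particular $P_K$ and $P_{\le K}$
are uniformly bounded, a derivative costs a factor $K$ on functions with
spectrum in $\{|\xi|\le2K\}$, and $\|f\|_s\lesssim\|f\|_{W^{k,\infty}}$ for
integers $k\ge s$. By inclusion of balls if $R\le R'$, and by covering if
$R\ge R'$, we have
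\begin{equation}\label{change}
[f]_{R,p}\lesssim\max(1,R'/R)^{3/p}\,[f]_{R',p}.
\end{equation}
The same holds for $\st{\cdot}$. If $f$ has spectrum in $\{|\xi|\le2K\}$, then
\begin{equation}\label{bern}
[f]_{K,p}\lesssim K^{3-6/p}\,[f]_K,\qquad 2\le p\le\infty .
\end{equation}
To see this, write $f=P_{\le2K}f$, cut $f$ along cubes of side $K$, and use
Young's inequality and the rapid decay of the kernel.

The following three numbers are fixed for the whole paper:
\[
\sigma=\tfrac{19}{10},\qquad \eps=10^{-3},\qquad
\sigma'=(1-4\eps)\sigma=1.8924 .
\]

\begin{lemma}\label{basic}
{\rm(a)} For $s>3/2$ we have $[f]_R\lesssim\|f\|_s$ and
$[P_{>K}f]_K\lesssim K^{-s}\|f\|_s$.

{\rm(b)} We have $[f]_{R,5/2}\lesssim\|f\|_\sigma$ and, for $z\in\RR^3$,
\[
[f(\cdot+z)-f]_K\lesssim(|z|+K^{-1})\|f\|_\sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{change}, $[P_Lf]_R\lesssim\max(1,L/R)^{3/2}L^{-s}\|f\|_s$. Summation
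over $L$ gives (a). By \eqref{change} and \eqref{bern},
\[
[P_Lf]_{R,5/2}\lesssim L^{6/5}L^{3/5}L^{-\sigma}\|f\|_\sigma
=L^{-1/10}\|f\|_\sigma,
\]
which is summable. For the last claim we bound the contribution of $P_{\le K}f$
by $|z|\sum_{L\le K}L^{1-\sigma}\|f\|_\sigma$ and that of $P_{>K}f$ by (a).
\end{proof}

\begin{definition}\label{admissible}
A function $F\colon\CC\to\CC$ with $F(0)=0$ is {\em admissible}, with constant
$\Lambda\ge1$, if for all $z,z'\in\CC$
\begin{align}
\big|\im\big((F(z)-F(z'))\,\overline{(z-z')}\big)\big|&\le\Lambda|z-z'|^2,
\label{H1}\\
|F(z)-F(z')|&\le\Lambda(1+|z|+|z'|)^{5\eps}|z-z'|^{1-4\eps}.\label{H2}
\end{align}
\end{definition}

Every Lipschitz function which vanishes at the origin is admissible. This covers
(SAT). For (LOG) see Lemma \ref{logadm}. From now on implicit constants may
depend on $\Lambda$.

\begin{lemma}\label{holder}
Let $F$ be admissible, $X\ge1$ and $\|f\|_\sigma,\|g\|_\sigma\le X$. Then
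\[
[F(f)-F(g)]_R\lesssim X^{5\eps}[f-g]_R^{1-4\eps},\qquad
[F(f)]_R\lesssim X^{1+\eps},
\]
and
\[
[P_KF(f)]_K\lesssim K^{-1+4\eps}X^{1+\eps}.
\]
\end{lemma}

\begin{proof}
Since $5\eps\cdot\frac25+(1-4\eps)\cdot\frac12=\frac12$, condition \eqref{H2}
and H\"older's inequality give on every ball $B$
\begin{equation}\label{holderloc}
\|F(f)-F(g)\|_{L^2(B)}\le\Lambda\,\big\|1+|f|+|g|\big\|_{L^{5/2}(B)}^{5\eps}\,
\|f-g\|_{L^2(B)}^{1-4\eps}.
\end{equation}
Lemma \ref{basic} yields the first estimate, and $g=0$ gives the second. The
second implies the third for $K=1$. For $K\ge2$ the kernel of $P_K$ is
$K^3\psi(Kz)$ with a fixed even Schwartz function $\psi$ of integral zero.
Therefore
\begin{align*}
[P_KF(f)]_K&\le\int K^3|\psi(Kz)|\,[F(f(\cdot+z))-F(f)]_K\,dz\\
&\lesssim X^{1+\eps}\int K^3|\psi(Kz)|\,(|z|+K^{-1})^{1-4\eps}\,dz ,
\end{align*}
and the third estimate follows.
\end{proof}

\begin{definition}\label{solution}
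A {\em solution} on an interval $I$ is a function
$u\in C(I,L^2_{\rm loc}(\RR^3))$ such that $\|u(t)\|_\sigma$ is bounded on
compact subintervals and $i\partial_tu+\Delta u=F(u)$ holds in the sense of
distributions.
\end{definition}

If $u$ is a solution, then $\overline{u(-t)}$ solves the equation with
nonlinearity $\overline{F(\bar z)}$. All our hypotheses are invariant under this
change, so in the proofs we consider positive times only.

\section{The linear equation}\label{linear}

In this section we estimate solutions of
\begin{equation}\label{lin}
i\partial_tu+\Delta u=G\qquad\text{on }I=[a,b].
\end{equation}
We always assume that $u\in C(I,L^2_{\rm loc})$ and that $[u(t)]_1$ and
$[G(t)]_1$ are bounded on $I$. Testing against free Schwartz solutions shows
that Duhamel's formula then holds in the sense of tempered distributions.

We need two classical facts about $f\in L^2(\RR^3)$. The first is Strichartz'
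inequality \cite{St},
\begin{equation}\label{strich}
\|e^{it\Delta}f\|_{L^{10/3}(\RR\times\RR^3)}\lesssim\|f\|_{L^2}.
\end{equation}
The second is the local smoothing estimate \cite{CS,Sj,Ve}: if $\hat f$ vanishes
for $|\xi|\le K/4$, then
\begin{equation}\label{kato}
\|e^{it\Delta}f\|_{L^2(\RR\times B(y,R))}\lesssim(R/K)^{1/2}\|f\|_{L^2}.
\end{equation}
For $H$ defined on $J\times\RR^3$, where $J$ is an interval, put
\[
\calN_K(H;J)=K^{-3/2}\sup_y\int_J\|H(t)\|_{L^2(B(y,K))}\,dt .
\]

\begin{lemma}\label{free}
Fix $m\in C_c^\infty(\{|\xi|<3\})$. Let $I=[a,b]\subset J$ with $|J|\le2$, and
for $t\in I$ let
\[
v(t)=e^{i(t-a)\Delta}m(D/K)f
+\int_{\{\tau\in J:\,\tau<t\}}e^{i(t-\tau)\Delta}m(D/K)H(\tau)\,d\tau .
\]
With $A=[f]_K+\calN_K(H;J)$ we have
\[
\sup_{t\in I}\,[v(t)]_K\lesssim A,\qquad \st{v}_{K,10/3}\lesssim K^{3/5}A .
\]
If $m$ vanishes for $|\xi|\le1/4$, then also $\st{v}_R\lesssim(K/R)A$ for
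$R\le K$.
\end{lemma}

\begin{proof}
We estimate $v$ on $I\times B(y,K)$ for fixed $y$. Cut $f$ and $H$ along a
lattice of cubes of side $K$. Each piece has norm $\lesssim K^{3/2}A$ in $L^2$
or in $L^1_tL^2_x$, respectively.

Only a bounded number of cubes lie within distance $100K$ of $y$. To these we
apply unitarity, \eqref{strich} and \eqref{kato}, together with Minkowski's
inequality in $\tau$. After normalization this gives the three bounds, because
\[
K^{-9/10}K^{3/2}=K^{3/5},\qquad R^{-3/2}(R/K)^{1/2}K^{3/2}=K/R .
\]

For $|t|\le2$ and $|x|\ge50K$, integration by parts in $\xi$ bounds the kernel
of $e^{it\Delta}m(D/K)$ by $C_jK^3(K|x|)^{-j}$ for every $j$. A cube at distance
$r\ge100K$ from $y$ therefore contributes $\lesssim K^6(Kr)^{-j}A$ pointwise.
For $j=4$ the sum over these cubes is $\lesssim A$. This pointwise bound implies
all three estimates.
\end{proof}

Next we convert regularity in time into regularity in space. Let $K\ge2$ and put
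\[
h=K^{-2},\qquad \delta_hH(t)=H(t+h)-H(t).
\]
Fix $\tilde\varphi\in C_c^\infty(\{\frac14<|\xi|<\frac94\})$ which equals one
for $\frac12\le|\xi|\le2$. Since $(9/4)^2<2\pi$, the function
$m(\xi)=\tilde\varphi(\xi)/(e^{-i|\xi|^2}-1)$ is smooth. The operator $M=m(D/K)$
inverts $e^{ih\Delta}-1$ on the range of $P_K$. By scaling, the kernels of $M$
and of $e^{i\tau\Delta}\tilde\varphi(D/K)$, $|\tau|\le h$, are uniformly bounded
in $L^1$. Hence, for $H$ in the range of $P_K$, the function
\[
BH(t)=\int_0^he^{i(h-\tau)\Delta}H(t+\tau)\,d\tau
\]
satisfies
\begin{equation}\label{Bbound}
[BH(t)]_R\lesssim h\sup_\tau\,[H(\tau)]_R\qquad\text{for all }R .
\end{equation}

\begin{lemma}\label{elliptic}
Let $u$ satisfy \eqref{lin}, and let $K\ge2$, $h=K^{-2}$ and $t\in I$. For every
$R$,
\[
[P_Ku(t)]_R\lesssim h\sup_{\tau\in I}\,[G(\tau)]_R+
\begin{cases}
[u(t)-u(t-h)]_R,& t\ge a+h,\\
[P_Ku(a)]_R,& t<a+h.
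\end{cases}
\]
\end{lemma}

\begin{proof}
For $t<a+h$ this is Duhamel's formula and the kernel bound just mentioned.
Otherwise let $t'=t-h$. Duhamel's formula on $[t',t]$ reads
\[
\delta_hP_Ku(t')=(e^{ih\Delta}-1)P_Ku(t')-iBP_KG(t').
\]
Applying $M$ and \eqref{Bbound} we bound $P_Ku(t')$. It remains to add
$\delta_hP_Ku(t')$.
\end{proof}

\begin{prop}\label{split}
Let $u$ satisfy \eqref{lin} with $|I|\le1$. Let $K\ge2$, $h=K^{-2}$ and
$k\in\{1,2\}$. Put
\begin{align*}
g_K&=K^{-2}\sup_{t\in I}\,[P_KG(t)]_K,\\
a_K&=[P_Ku(a)]_K+\calN_K(\delta_h^kG;[a,b-kh])+g_K,
\end{align*}
where the middle term is zero if $b-kh<a$. Then $P_Ku=v+r$ on $I$, where
\[
\sup_{t\in I}\,[r(t)]_K\lesssim g_K,\qquad \st{r}_{K,10/3}\lesssim K^{6/5}g_K,
\]
and, for $R\le K$,
\[
\sup_{t\in I}\,[v(t)]_K\lesssim a_K,\qquad
\st{v}_{K,10/3}\lesssim K^{3/5}a_K,\qquad \st{v}_R\lesssim(K/R)\,a_K .
\]
\end{prop}

\begin{proof}
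Let $H$ be $P_KG$, extended by zero outside $I$, and let
\[
\calD H(t)=\int_{-\infty}^te^{i(t-\tau)\Delta}H(\tau)\,d\tau .
\]
Then $P_Ku(t)=e^{i(t-a)\Delta}P_Ku(a)-i\calD H(t)$ on $I$. As $\calD$ commutes
with translations in time,
\[
\calD\delta_hH=\delta_h\calD H=(e^{ih\Delta}-1)\calD H+BH .
\]
Thus $\calD H=M\calD\delta_hH-MBH$. Using this identity $k$ times we obtain
$P_Ku=v+r$ with
\[
v=e^{i(t-a)\Delta}P_Ku(a)-iM^k\calD\delta_h^kH,\qquad
r=i\sum_{j=1}^kM^jB\delta_h^{j-1}H .
\]
The bounds for $r$ follow from \eqref{Bbound} and \eqref{bern}.

The function $\delta_h^kH$ is supported in $J=[a-kh,b]$. It equals
$P_K\delta_h^kG$ on $[a,b-kh]$, and the rest of $J$ has measure at most $2kh$.
Hence $\calN_K(\delta_h^kH;J)\lesssim a_K$. The bounds for $v$ now follow from
Lemma \ref{free}, applied with the symbols $\tilde\varphi$ and $m^k$.
\end{proof}

\section{The local mass inequality}\label{masssection}

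This section contains the estimate for the difference of two solutions. We first
show that frequencies up to $R$ cause no trouble on balls of radius $R$. Then we
bound the flux which is carried by the higher frequencies. The means
$\st{\cdot}$ in the two statements refer to the interval $[0,T]$.

\begin{lemma}\label{mass}
Let $w$ satisfy \eqref{lin} on $[0,T]$ with right hand side $G+E$. Assume that
$\im(G\bar w)\le\Lambda|w|^2$ almost everywhere and that $E$ is bounded. Put
\[
S_R(w)=\sum_{L>R}(L/R)^{1/2}\,\st{P_Lw}_R .
\]
Then, with $C=C(\Lambda)$,
\[
\sup_{0\le t\le T}[w(t)]_R\lesssim
e^{CT}\big([w(0)]_R+T\|E\|_\infty+S_R(w)\big).
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\chi_0((x-y)/R)$, where $0\le\chi_0\in C_c^\infty(B(0,2))$ equals
one on the unit ball. For $N\ge R$ the function $w_N=P_{\le N}w$ is smooth in
$x$ and Lipschitz in $t$, and
\begin{equation}\label{massid}
\frac{d}{dt}\int\chi|w_N|^2=2\int\nabla\chi\cdot\im(\bar w_N\nabla w_N)
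+2\int\chi\,\im\big(\bar w_N\,P_{\le N}(G+E)\big).
\end{equation}
We integrate over $[0,t]$.

Write $w_N=\sum_{R\le L\le N}w^L$, with $w^R=P_{\le R}w$ and $w^L=P_Lw$ for
$L>R$. Let $\alpha_L$ be the mean $\st{w^L}_R$ taken over $[0,t]$. Expand the
first term on the right of \eqref{massid}. In a term containing $w^L$ and
$w^{L'}$ with $L\le L'$ we integrate by parts, if necessary, so that the
derivative falls on $w^L$ or on $\nabla\chi$. The time integral of this term is
then $\lesssim R^3(L/R)\alpha_L\alpha_{L'}$. Moreover,
\begin{align*}
\sum_{R\le L\le L'}\frac LR\,\alpha_L\alpha_{L'}
&\le\Big(\sum_{L\ge R}(L/R)^{1/2}\alpha_L\Big)^2\\
&\lesssim\int_0^t[w(\tau)]_R^2\,d\tau+S_R(w)^2 .
\end{align*}
This bound does not depend on $N$.

In the other terms of \eqref{massid} we let $N\to\infty$. This is justified by
dominated convergence, since $P_{\le N}f\to f$ in $L^2_{\rm loc}$ whenever
$[f]_1<\infty$. We then use the hypothesis on $G$, divide by $R^3$ and take the
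supremum over $y$. For $W(t)=\sup_{\tau\le t}[w(\tau)]_R$ we find
\[
W(t)^2\lesssim W(0)^2+\int_0^tW(\tau)^2\,d\tau+T\|E\|_\infty W(t)+S_R(w)^2 .
\]
Young's inequality and Gronwall's lemma complete the proof.
\end{proof}

\begin{prop}\label{flux}
Let $F$ be admissible, let $u$ be a solution on $[0,T]$, and let
$X=1+\sup_{0\le t\le T}\|u(t)\|_\sigma$. Then
\[
S_R(u)\lesssim(1+T)\,R^{-\sigma'}X^{1+2\eps}.
\]
\end{prop}

\begin{proof}
By subdivision we may assume $T\le1$. Let $K\ge2$ and $h=K^{-2}$. We estimate
$\delta_hP_{\le K}u$ by means of the equation and $\delta_hP_{>K}u$ by Lemma
\ref{basic}. Since $\sigma<2$,
\begin{equation}\label{firstdiff}
\begin{split}
[\delta_hu(t)]_K&\lesssim h\sum_{L\le K}L^{2-\sigma}X
+h\sup_\tau\,[F(u(\tau))]_K+K^{-\sigma}X\\
&\lesssim K^{-\sigma}\Big(X+\sup_\tau\,[F(u(\tau))]_K\Big).
\end{split}
\end{equation}
By Lemma \ref{holder} this is $\lesssim K^{-\sigma}X^{1+\eps}$. A second
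application of that lemma gives
$[\delta_hF(u)(t)]_K\lesssim K^{-\sigma'}X^{1+2\eps}$.

We apply Proposition \ref{split} with $k=1$ and $G=F(u)$. Here
\[
g_K\lesssim K^{-3+4\eps}X^{1+\eps},\qquad a_K\lesssim K^{-\sigma'}X^{1+2\eps}.
\]
For $K>R$ we obtain, using \eqref{change} for the part $r$,
\[
\st{P_Ku}_R\lesssim(K/R)\,a_K+(K/R)^{3/2}g_K
\lesssim(K/R)\,K^{-\sigma'}X^{1+2\eps}.
\]
Finally $\sum_{K>R}(K/R)^{3/2}K^{-\sigma'}\lesssim R^{-\sigma'}$, because
$\sigma'>3/2$.
\end{proof}

\section{General results for admissible nonlinearities}\label{general}

We now prove (P1)--(P3). Throughout this section $F$ is admissible with constant
$\Lambda$.

\begin{theorem}\label{apriori}
Let $u$ be a solution on $[0,T]$ with $\|u_0\|_{W^{2,\infty}}\le D$. Then
\[
\sup_{0\le t\le T}\|u(t)\|_\sigma\le C_1e^{C_2T},
\]
where $C_1$ depends only on $\Lambda$ and $D$, and $C_2$ only on $\Lambda$.
\end{theorem}

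\begin{proof}
In this proof $\lesssim_*$ denotes an inequality up to a factor of the form
$C(\Lambda,D)e^{C(\Lambda)T}$. Let
\[
X=1+\sup_{0\le t\le T}\|u(t)\|_\sigma,\qquad \eta_R=R^{-\sigma'}X^{1+2\eps}.
\]
The number $X$ is finite by Definition \ref{solution}. We apply Lemma \ref{mass}
three times. In each case its hypothesis follows from \eqref{H1}, and the flux
of $u$ is bounded by Proposition \ref{flux}.

The choice $w=u$ gives
\begin{equation}\label{ap1}
[u(t)]_R\lesssim_*1+\eta_R .
\end{equation}
Next let $0<h\le T$, and take $w=u-u_0$ on $[0,h]$, with $G=F(u)-F(u_0)$ and
$E=F(u_0)-\Delta u_0$. Since $\|P_Lu_0\|_\infty\lesssim L^{-2}D$, we have
$S_R(u_0)\lesssim_*R^{-2}\le\eta_R$. Therefore
$[u(h)-u_0]_R\lesssim_*h+\eta_R$. With this bound for the initial value, the
choice $w=\delta_hu$ on $[0,T-h]$ gives
\begin{equation}\label{ap2}
[u(t+h)-u(t)]_R\lesssim_*h+\eta_R .
\end{equation}

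Now fix $K$, and let $R$ be the smallest dyadic number with
\[
R\ge K^{31/30}X^{3/5}.
\]
We have $\frac{31}{30}\sigma'>\frac{39}{20}$ and $\frac35\sigma'>1+2\eps$, and so
$\eta_R\le K^{-39/20}$. By \eqref{ap1} and the first estimate of Lemma
\ref{holder},
\[
[u(t)]_R\lesssim_*1,\qquad[F(u(t))]_R\lesssim_*X^{5\eps}.
\]
For $K\ge2$ we insert this and \eqref{ap2}, with $h=K^{-2}$, into Lemma
\ref{elliptic}. We find, for all $t\in[0,T]$,
\[
[P_Ku(t)]_R\lesssim_*K^{-39/20}X^{5\eps}.
\]
For $K=1$ the same bound follows from \eqref{ap1}. We return to balls of radius
$K$ by \eqref{change}:
\begin{align*}
[P_Ku(t)]_K&\lesssim(R/K)^{3/2}[P_Ku(t)]_R\\
&\lesssim_*K^{1/20}X^{9/10}K^{-39/20}X^{5\eps}=K^{-\sigma}X^{0.905}.
\end{align*}
Taking the supremum over $K$ and $t$ we get $X\lesssim_*X^{0.905}$. Hence
$X\lesssim_*1$.
\end{proof}

\begin{theorem}\label{unique}
Let $u$ and $v$ be solutions on $[0,T]$ with initial values $u_0$ and $v_0$.

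{\rm(a)} If $u_0=v_0$, then $u=v$.

{\rm(b)} If $u_0$ and $v_0$ have norm at most $D$ in $W^{2,\infty}$, then
\[
\sup_{0\le t\le T}[u(t)-v(t)]_1\le C(\Lambda,D,T)\,\|u_0-v_0\|_\infty^{1/5}.
\]
\end{theorem}

\begin{proof}
Let $\delta=\|u_0-v_0\|_\infty$. By \eqref{change}, Lemma \ref{mass} and
Proposition \ref{flux},
\[
[u(t)-v(t)]_1\lesssim R^{3/2}[u(t)-v(t)]_R\le CR^{3/2}(\delta+R^{-\sigma'})
\]
for every $R$. Here $C$ depends on $\Lambda$, $T$ and the suprema of
$\|u\|_\sigma$ and $\|v\|_\sigma$. If $\delta=0$ we let $R\to\infty$. This proves
(a).

In (b) these suprema are controlled by Theorem \ref{apriori}, which also settles
the case $\delta\ge1$. For $0<\delta<1$ we choose $R$ comparable to
$\delta^{-1/\sigma'}$ and note that $1-3/(2\sigma')>1/5$.
\end{proof}

Recall that $f$ is almost periodic in the sense of Bohr if it is continuous and
its translates form a precompact subset of $L^\infty$. It is almost periodic in
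the sense of Stepanov if they form a precompact set for the norm $[\cdot]_1$.

\begin{coro}\label{ap}
Let $u$ be a solution whose datum $u_0\in W^{2,\infty}$ is almost periodic in
the sense of Bohr. Then every $u(t)$ is almost periodic in the sense of
Stepanov.
\end{coro}

\begin{proof}
Apply Theorem \ref{unique}(b) to pairs of spatial translates of $u$.
\end{proof}

\section{Saturable models}\label{saturable}

In this section we prove (P4). We assume that $F$ is as in (SAT), and implicit
constants may depend on the bounds for $DF$ and $D^2F$.

By Appendix \ref{local}, a smooth solution persists as long as it stays bounded.
By \eqref{bern}, $\|f\|_\infty\lesssim\|f\|_s$ for $s>3$. We therefore have to
raise the exponent in Theorem \ref{apriori} from $\sigma$ to a number above
three. For this we use second differences. For $z_0,z_1,z_2\in\CC$,
\begin{equation}\label{second}
|F(z_2)-2F(z_1)+F(z_0)|\lesssim|z_2-2z_1+z_0|+|z_1-z_0|^{5/3}.
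\end{equation}
Indeed, replacing $z_2$ by $2z_1-z_0$ produces the first term. What remains is
bounded by a multiple of $\min(|z_1-z_0|,|z_1-z_0|^2)$.

For $s\ge\sigma$ we define
\[
\beta(s)=\begin{cases}1,&s<12/5,\\ 5/3,&s\ge12/5,\end{cases}\qquad
\gamma(s)=\min\Big(s-\frac35,\frac{19}{10}\Big),
\]
and
\[
s^+=\min\Big(\frac53\gamma(s),\ \beta(s)+\frac75\Big).
\]
Note that $\frac{13}{10}\le\gamma(s)<2$, that $\gamma(s)\le\beta(s)+\frac45$, and
that $2<s^+\le\frac{46}{15}$.

\begin{lemma}\label{fixed}
We have $[P_KF(f)]_K\lesssim K^{-1}\|f\|_\sigma$. More generally, for
$s\ge\sigma$,
\[
[P_KF(f)]_K\lesssim K^{-\beta(s)}(1+\|f\|_s)^2 .
\]
\end{lemma}

\begin{proof}
As $F$ is Lipschitz, the first claim follows as in Lemma \ref{holder}. It
remains to consider $s=12/5$ and $K\ge2$. We split $f$ at frequency $K$. Since
$s>2$,
\[
[f(\cdot+z)-2f+f(\cdot-z)]_K\lesssim(|z|^2+K^{-2})\|f\|_s .
\]
By \eqref{change} and \eqref{bern},
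$[P_Lf]_{K,10/3}\lesssim\max(1,L/K)^{9/10}L^{-6/5}\|f\|_s$. Consequently
\[
[f-f(\cdot-z)]_{K,10/3}\lesssim(|z|+K^{-1})\|f\|_s .
\]
The kernel of $P_K$ is even and has integral zero. Thus $P_KF(f)$ is the
integral of the second differences of $F(f)$ against $\frac12K^3\psi(Kz)\,dz$.
The claim follows from \eqref{second} and the identity
$[\,|g|^{5/3}]_K=[g]_{K,10/3}^{5/3}$.
\end{proof}

Let $u\in C(I,C_b^\infty)$ be a solution on $I=[a,b]$, where $|I|\le1$. We
consider the finite quantities
\[
A_s(I)=1+\sup_{t\in I}\|u(t)\|_s+\sup_KK^{s-3/5}\st{P_Ku}_{K,10/3}.
\]

\begin{prop}\label{step}
{\rm(a)} $A_\sigma(I)\lesssim1+\sup_{t\in I}\|u(t)\|_\sigma$.

{\rm(b)} $A_{s^+}(I)\lesssim\|u(a)\|_{s^+}+A_s(I)^4$ for $s\ge\sigma$.
\end{prop}

\begin{proof}
Let $X=1+\sup_I\|u\|_\sigma$. The terms with $K=1$ are $\lesssim X$ by
\eqref{bern}. So let $K\ge2$ and $h=K^{-2}$. Since $F$ is Lipschitz,
\eqref{firstdiff} gives
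\begin{equation}\label{firstlip}
[\delta_hF(u)(t)]_K\lesssim[\delta_hu(t)]_K\lesssim K^{-\sigma}X .
\end{equation}

(a) We use Proposition \ref{split} with $k=1$. By Lemma \ref{fixed} and
\eqref{firstlip} we have $g_K\lesssim K^{-3}X$ and $a_K\lesssim K^{-\sigma}X$.
Hence
\[
\st{P_Ku}_{K,10/3}\lesssim(K^{3/5-\sigma}+K^{-9/5})X\lesssim K^{3/5-\sigma}X .
\]

(b) Write $A=A_s(I)$, $\beta=\beta(s)$, $\gamma=\gamma(s)$ and
$Y(t)=\sup_{a\le\tau\le t}\|u(\tau)\|_{s^+}$. We estimate the two terms which
\eqref{second} produces for $\delta_h^2F(u)$.

We begin with the first difference. By the definition of $A$, by Lemma
\ref{fixed} and by \eqref{bern},
\[
\st{P_Lu}_{L,10/3}\le L^{-\gamma}A,\qquad
\st{P_LF(u)}_{L,10/3}\lesssim L^{6/5-\beta}A^2\le L^{2-\gamma}A^2 .
\]
The equation thus gives $\st{\partial_tP_Lu}_{L,10/3}\lesssim L^{2-\gamma}A^2$.
Using \eqref{change} we obtain, on the interval $[a,b-h]$,
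\begin{equation}\label{dp}
\st{\delta_hu}_{K,10/3}\lesssim h\sum_{L\le K}L^{2-\gamma}A^2
+\sum_{L>K}(L/K)^{9/10}L^{-\gamma}A\lesssim K^{-\gamma}A^2 .
\end{equation}

We turn to the second difference. Using the equation twice, we find
\begin{align*}
\delta_h^2P_{\le K}u(t)={}&\int_0^h\!\!\int_0^h
P_{\le K}\big(\Delta F(u)-\Delta^2u\big)(t+\tau+\tau')\,d\tau\,d\tau'\\
&-i\int_0^hP_{\le K}\delta_hF(u)(t+\tau)\,d\tau .
\end{align*}
By Lemma \ref{fixed} and \eqref{firstlip}, the mean $[\cdot]_K$ of this function
is bounded by a multiple of
\[
K^{-4}\sum_{L\le K}\big(L^{2-\beta}A^2+L^{4-s^+}Y(t+2h)\big)+K^{-2-\sigma}A .
\]
We have $\beta<2$ and $s^+<2+\beta<2+\sigma<4$. Treating $P_{>K}u$ by Lemma
\ref{basic}(a), we conclude that
\begin{equation}\label{d2}
[\delta_h^2u(t)]_K\lesssim K^{-s^+}\big(Y(t+2h)+A^2\big).
\end{equation}

Now we combine \eqref{second}, \eqref{dp} and \eqref{d2}. For the term
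$|\delta_hu|^{5/3}$ we use the Cauchy--Schwarz inequality in time. Since
$s^+\le5\gamma/3$, we get for $t\in I$
\[
\calN_K\big(\delta_h^2F(u);[a,t-2h]\big)\lesssim
K^{-s^+}\Big(\int_a^tY(\tau)\,d\tau+A^4\Big).
\]
We apply Proposition \ref{split} on $[a,t]$ with $k=2$. Here
$g_K\lesssim K^{-2-\beta}A^2$, and we obtain
\[
Y(t)\lesssim Y(a)+A^4+\int_a^tY(\tau)\,d\tau .
\]
By Gronwall's lemma, $Y(b)\lesssim Y(a)+A^4$. Hence
$a_K\lesssim K^{-s^+}(Y(a)+A^4)$ on the whole of $I$. As $s^+\le\beta+7/5$,
Proposition \ref{split} also yields
\[
\st{P_Ku}_{K,10/3}\lesssim K^{3/5}a_K+K^{6/5}g_K
\lesssim K^{3/5-s^+}\big(Y(a)+A^4\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{sat}
Let $d\le3$, let $F$ be as in {\rm(SAT)}, and let $u_0\in C_b^\infty(\RR^d)$.
Then \eqref{nls} has a unique solution $u\in C(\RR,C_b^\infty(\RR^d))$. There is
a constant $C$, depending on $F$ and $u_0$, such that
\[
\|u(t)\|_\infty\le Ce^{C|t|},\qquad t\in\RR .
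\]
\end{theorem}

\begin{proof}
Let $[0,T^*[$ be the maximal interval of existence given by Proposition
\ref{lwp}. For $T<T^*$ cut $[0,T]$ into the intervals
$I_n=[n,n+1]\cap[0,T]$. Theorem \ref{apriori} and Proposition \ref{step}(a) show
that
\begin{equation}\label{expo}
A_s(I_n)\le C_se^{C_sn}\qquad\text{with $C_s$ independent of $n$ and $T$}
\end{equation}
holds for $s=\sigma$. If \eqref{expo} holds for $s$, then Proposition
\ref{step}(b) gives
\[
A_{s^+}(I_n)\lesssim A_{s^+}(I_{n-1})+C_s^4e^{4C_sn},
\]
where the first term on the right is replaced by $\|u_0\|_{s^+}$ for $n=0$. So
\eqref{expo} holds for $s^+$ as well. Starting from $\sigma$, the map
$s\mapsto s^+$ produces
\[
\tfrac{19}{10}\ \mapsto\ \tfrac{13}{6}\ \mapsto\ \tfrac{12}{5}\ \mapsto\ 3\
\mapsto\ \tfrac{46}{15}.
\]
The last number exceeds three. Therefore $\|u(t)\|_\infty\le Ce^{Ct}$ for
$t<T^*$, and Proposition \ref{lwp} shows that $T^*=\infty$.
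\end{proof}

\begin{coro}\label{qp}
In the situation of Theorem \ref{sat} let $u_0(x)=U_0(\Omega x)$, where
$U_0\in C^\infty(\TT^\nu)$ and $\Omega\colon\RR^d\to\RR^\nu$ is linear. Both
$\nu$ and $\Omega$ are arbitrary. Then there is
$U\in C^\infty(\RR\times\TT^\nu)$ with $u(t,x)=U(t,\Omega x)$ for all $t$ and
$x$.
\end{coro}

\begin{proof}
For $\theta\in\TT^\nu$ let $u^\theta$ be the global solution with datum
$U_0(\theta+\Omega\,\cdot)$, and put $U(t,\theta)=u^\theta(t,0)$. By uniqueness,
$u^\theta(t,x)=U(t,\theta+\Omega x)$. The datum depends smoothly on $\theta$ in
each norm $\|\cdot\|_s$. By Proposition \ref{lwp}, all derivatives of $U$ with
respect to $\theta$ exist and are jointly continuous. The equation expresses
$\partial_tU$ through $U$ and its second derivatives in $\theta$. Hence $U$ is
smooth.
\end{proof}

\section{Logarithmic models}\label{logarithmic}

It remains to prove (P5). The nonlinearity in (LOG) need not be Lipschitz at the
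origin or at infinity. We approximate it by saturable nonlinearities, and we use
that Theorem \ref{apriori} involves only the constant $\Lambda$. For the pure
logarithm, the bound \eqref{H1} in the next lemma is the inequality of
\cite{CH}.

\begin{lemma}\label{logadm}
Let $F$ be as in {\rm(LOG)}, with $|f(1)|\le\kappa$ and
$|\rho f'(\rho)|\le\kappa$. Then $F$ is admissible with a constant depending
only on $\kappa$.
\end{lemma}

\begin{proof}
We have $|f(\rho)|\le\kappa(1+|\log\rho|)$, so $F$ is continuous. We may
therefore assume $0<|z'|\le|z|$. Write
\[
F(z)-F(z')=f(|z|^2)(z-z')+\big(f(|z|^2)-f(|z'|^2)\big)z' .
\]
The modulus of the second term is at most
$2\kappa|z'|\log(|z|/|z'|)\le2\kappa|z-z'|$. The first term is a real multiple
of $z-z'$. This gives \eqref{H1}. Since $|z-z'|\le2|z|$, we also get
\[
|F(z)-F(z')|\le\kappa\big(3+2\big|\log|z|\big|\big)(2|z|)^{4\eps}\,
|z-z'|^{1-4\eps}.
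\]
The factor in front of $|z-z'|^{1-4\eps}$ is at most $C\kappa(1+|z|)^{5\eps}$.
This gives \eqref{H2}.
\end{proof}

\begin{theorem}\label{log}
Let $d\le3$, let $F$ be as in {\rm(LOG)}, and let $u_0\in W^{2,\infty}(\RR^d)$.
Then \eqref{nls} has a unique solution on $\RR$ in the sense of Definition
\ref{solution}. It satisfies
\[
\sup_y\|u(t)\|_{L^2(B(y,1))}\lesssim\|u(t)\|_\sigma\le Ce^{C|t|},
\qquad t\in\RR,
\]
where $C$ depends only on $F$ and $\|u_0\|_{W^{2,\infty}}$.
\end{theorem}

\begin{proof}
By Lemma \ref{logadm} and Section \ref{general}, only existence has to be shown.

The function $g(\tau)=f(e^\tau)$ is Lipschitz on $\RR$. Continue its restriction
to $[-N,N]$ by constants, and mollify at scale $1/N$. This gives smooth
functions $g_N$ which are constant near $\pm\infty$, converge to $g$ locally
uniformly, and have no larger Lipschitz constant than $g$. Put
$F_N(z)=g_N(\log|z|^2)z$. Each $F_N$ is smooth, and it is linear near zero and
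near infinity. Thus it belongs to (SAT). By Lemma \ref{logadm} the $F_N$ are
admissible with a common constant. They converge to $F$ pointwise.

Let $u_N$ be the global solution from Theorem \ref{sat} with nonlinearity $F_N$
and datum $P_{\le N}u_0$. These data are bounded in $W^{2,\infty}$ and converge
to $u_0$ uniformly. Theorem \ref{apriori} gives
\begin{equation}\label{unif}
\sup_N\|u_N(t)\|_\sigma\le Ce^{C|t|}.
\end{equation}

Fix $T$. On $[-T,T]$ we have $[P_{>K}u_N(t)]_1\le C_TK^{3/2-\sigma}$ for all
$N$. For fixed $K$ the functions $P_{\le K}u_N$ and their first derivatives in
$x$ and $t$ are uniformly bounded. This follows from \eqref{bern}, the equation
and Lemma \ref{holder}. By the Arzel\`a--Ascoli theorem and a diagonal argument,
a subsequence converges in $C([-T,T],L^2_{\rm loc})$, for every $T$, to a
function $u$ with $u(0)=u_0$. Since $[u_N(t)]_1$ is bounded, the convergence
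also holds in the sense of tempered distributions. Hence $u$ inherits the bound
\eqref{unif}.

Finally, $F_N(u_N)-F_N(u)\to0$ in $L^2_{\rm loc}$ by \eqref{holderloc} and Lemma
\ref{basic}(b). Also $F_N(u)\to F(u)$ in $L^2_{\rm loc}$ by dominated
convergence, because $|F_N(u)|\le\Lambda(1+|u|)^{1+\eps}$ and
$u\in L^{5/2}_{\rm loc}$. We may therefore pass to the limit in the equation.
\end{proof}

\begin{remark}
The dimension enters Sections \ref{masssection} and \ref{general} through the
requirement $d/2<\sigma'<\sigma<2$. The lower bound makes the flux summable, and
the upper bound is the regularity which one time difference can detect. For
$d\ge4$ no such exponents exist.
\end{remark}

\appendix

\section{The local theory for smooth data}\label{local}

This appendix provides the local existence result used in Section
\ref{saturable}. For $s>3$ let $X^s$ be the closure of $C_b^\infty$ in the norm
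$\|\cdot\|_s$. By \eqref{bern}, $X^s\subset W^{k,\infty}$ for $s>k+3$. Hence
$\bigcap_sX^s=C_b^\infty$. The proof of the next lemma is the telescoping
argument of Meyer \cite{Me}.

\begin{lemma}\label{moser}
Let $s>3$, let $\Phi\colon\RR^n\to\CC$ be smooth, and let $f$ be an
$\RR^n$-valued function with components in $X^s$. Then
\[
\|\Phi(f)\|_s\le C\,(1+\|f\|_s),
\]
where $C$ depends only on $s$, $\Phi$ and an upper bound for $\|f\|_\infty$.
\end{lemma}

\begin{proof}
We have $\Phi(f)=\Phi(P_1f)+\sum_{L\ge2}m_LP_Lf$, where
\[
m_L=\int_0^1D\Phi(P_{\le L/2}f+\tau P_Lf)\,d\tau .
\]
All derivatives of $\Phi(P_1f)$ are bounded in terms of $\|f\|_\infty$. By the
chain rule, $\|\nabla^jm_L\|_\infty\le C_jL^j$. Fix an integer $k>s$. For $L<K$,
\[
[P_K(m_LP_Lf)]_K\lesssim K^{-k}[\nabla^k(m_LP_Lf)]_K\le C(L/K)^kL^{-s}\|f\|_s .
\]
For $L\ge K$ the left hand side is at most $C(L/K)^{3/2}L^{-s}\|f\|_s$, by
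\eqref{change}. The sum over $L$ is bounded by $CK^{-s}\|f\|_s$.
\end{proof}

\begin{prop}\label{lwp}
Let $F$ be smooth and $u_0\in C_b^\infty$. Then \eqref{nls} has a unique maximal
solution $u\in C([0,T^*[,C_b^\infty)$. If $T^*<\infty$, then
$\sup_{t<T^*}\|u(t)\|_\infty=\infty$. For $T<T^*$ and $s>3$ the solution map is
smooth from a neighbourhood of $u_0$ in $X^s$ to $C([0,T],X^s)$.
\end{prop}

\begin{proof}
Applying Lemma \ref{moser} to the product of two functions of norm one, we see
that $X^s$ is a Banach algebra. The remainder of order $k$ in the Taylor
expansion of $F(f+g)$ at $f$ is a sum of monomials of degree $k+1$ in $g$ and
$\bar g$, multiplied by smooth functions of $(f,g)$. By Lemma \ref{moser} it is
$O(\|g\|_s^{k+1})$, uniformly on bounded sets. So $f\mapsto F(f)$ is a smooth
map of $X^s$ into itself, and it is Lipschitz on bounded sets.

By Lemma \ref{free}, the operators $e^{it\Delta}$, $|t|\le1$, are uniformly
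bounded on $X^s$. They are strongly continuous in $t$, because
$\|e^{it\Delta}f-f\|_s\lesssim|t|\,\|\Delta f\|_s$ for $f\in C_b^\infty$. The
contraction principle, applied to Duhamel's formula, gives a unique solution in
$X^s$ on an interval whose length depends only on a bound for $\|u_0\|_s$. This
solution depends smoothly on $u_0$. Composing finitely many such steps we obtain
the smooth dependence on $[0,T]$.

Finally, Lemma \ref{moser} and Gronwall's lemma show that $\|u(t)\|_s$ stays
bounded on every bounded interval on which $\|u(t)\|_\infty$ stays bounded. Thus
the maximal time of existence does not depend on $s$, and it is finite only if
$u$ is unbounded.
\end{proof}

\end{document}
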